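\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[onehalfspacing]{setspace}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\act}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CRE}{\mathcal{E}}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{A Prophet Inequality for Bad Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
People often evaluate an action by the average payoff of those who took it, controlling for some of their characteristics. Spiegler (2023) showed that equilibrium can limit the cost of poorly chosen controls when the true causal effect is null or common to everyone. This paper bounds the cost when effects are arbitrarily heterogeneous, so that the data reflects selection on gains. With two actions and $n$ nested sets of controls, the equilibrium welfare loss is at most the advantage of a prophet over a gambler in a martingale formed by the decision makers' own estimates. Hence it is at most $(1-1/n)^{n}<1/e$ times the range of payoffs. It is also at most the cumulative residual entropy, and therefore the standard deviation, of \emph{observed} payoffs, with no restriction on counterfactual payoffs. The range and entropy bounds are tight. Without nesting, no bound in terms of the dispersion of observed payoffs exists. I also characterize when equilibrium restricts the loss of decision makers who adjust for variables they do not observe, and find the tight order of the welfare guarantee for any number of actions.
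\end{abstract}

\newpage

\section{Introduction}

A patient who considers surgery asks how earlier patients fared with and without it. A school leaver compares the earnings of people who did and did not go to college. Each restricts the comparison to people who resemble him in the respects he knows about. The comparison can mislead, because the people in the data chose their own actions, and some of them knew more than he does. Then he acts, and becomes a data point for the next person.

Spiegler (2023, 2025) introduced an equilibrium model of this process.\footnote{Descriptions of Spiegler's results, and references to numbered statements, follow the May 2023 version.} Decision makers (DMs) differ in the variables they control for, and each best-replies to estimates drawn from the behavior of the whole population. His central finding is that equilibrium sharply limits the cost of bad controls when the DMs' sets of controls are nested. With homogeneous preferences, the cost is zero.

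That finding is derived for actions whose causal effect is null, or additive and identical across individuals. The assumption is important for the argument. The best informed DMs learn the true effect. Because it is constant, they have no reason to vary their action, and so they confound nobody. The same then holds for the next best informed, and so on. But the return to surgery or to college varies from person to person, and informed people sort on it, as in Roy (1951). Their choices confound the data precisely because they are correct. The unravelling argument then fails at its first step.

I ask how costly bad controls can be in equilibrium when nothing is assumed about causal effects. The following example suggests that the cost is positive, yet limited.\bigskip

\noindent\textit{Example 1.1}

\noindent A disease is mild with probability $w$ and severe otherwise. Without surgery ($a=0$), the payoff is $1$ in a mild case and $0$ in a severe case. With surgery ($a=1$), it is slightly below $1$ in a mild case and $r\in(0,1)$ in a severe case. Informed patients control for severity, and have surgery only in severe cases. Uninformed patients control for nothing.

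In data generated by informed patients alone, the average payoff is $r$ with surgery and $1$ without it. An uninformed patient who reads this data refuses surgery. He loses about $(1-w)r$, which can be close to $1$.

Now let the uninformed make up a fraction $\lambda$ of the data. If they all refuse surgery, the average payoff without surgery falls to $w/(w+\lambda(1-w))$. Refusal is a best reply only if $r$ is no larger than this number. The population's loss is then at most
\[
\lambda(1-w)r\leq\frac{w\cdot\lambda(1-w)}{w+\lambda(1-w)}\leq w(1-w)\leq\frac14 .\qquad\square
\]

In the example, the only confounding comes from DMs who choose correctly. With more types, DMs in the middle are misled by those above them and in turn mislead those below them, so errors could accumulate. The main result, in Section 3, determines how far they can. Take a random DM from the data, and let $M_{i}$ be type $i$'s estimate of the payoff from the action that this DM took. When controls are nested, $M_{1},\dots,M_{n}$ is a martingale. I show that with two actions, every equilibrium satisfies
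\[
\text{welfare loss}\ \leq\ E\big[\max_{i}M_{i}\big]-E[M_{1}].
\]
The left-hand side involves counterfactual payoffs. The right-hand side involves only the data. It is the advantage that a prophet, who sees the whole sequence in advance, has over a gambler who must use a stopping rule.

Classical martingale inequalities turn this comparison into explicit bounds. For payoffs in $[0,1]$, the worst-case loss is exactly $(1-1/n)^{n}$. It stays below $1/e\approx0.368$ however many types there are. Moreover, the loss never exceeds the standard deviation of realized payoffs, and I give the tight bound for each joint distribution of actions and realized payoffs. Thus an analyst who believes that controls are nested can bound the cost of confounding without knowing the controls, the shares of the types, or the range of counterfactual payoffs.

Section 4 shows that nesting is necessary. With two non-nested sets of controls, the loss can approach $1$ while realized payoffs are almost constant. That section also covers DMs who adjust for variables without observing them, and identifies the type spaces for which equilibrium restricts the loss at all. Section 5 allows $m$ actions. If $W$ is equilibrium welfare, then welfare under correct beliefs is at most of order $W\ln^{m-1}(1/W)$ as $W\to0$. This holds uniformly in the number of nested types, and the order is tight. Section 6 discusses related work.

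\section{A Model}

The data types, the estimation procedure and the equilibrium concept are those of Spiegler (2023). The payoff structure is new.

A state is drawn from a full-support distribution over a finite set. It determines the exogenous variables $x=(x_{1},\dots,x_{K})$ and a real \textit{potential payoff} $y_{a}$ for each action $a$ in a set $A$ of size $m\geq2$. The joint distribution of $x$ and $(y_{a})_{a\in A}$ is unrestricted. Payoffs are net of any cost of acting.

There are $n$ \textit{data types}, given by distinct pairs $(C_{i},D_{i})$ with $C_{i}\subseteq D_{i}\subseteq\{1,\dots,K\}$. Type $i$ observes $x_{C_{i}}$ before acting, and his data records $x_{D_{i}}$, actions and realized payoffs. He is \textit{simple} if $C_{i}=D_{i}$. For a set of variables $C$, a \textit{$C$-cell} is the set of all states that share a given value of $x_{C}$. The DM's type is $i$ with probability $\lambda_{i}$, independently of the state. Types with $\lambda_{i}=0$ affect neither the data nor welfare, and are deleted. An \textit{environment} consists of $\lambda$ and the distribution of $(x,(y_{a})_{a\in A})$.

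Type $i$ plays $a$ with probability $\sigma_{i}(a)$, which is a function of $x_{C_{i}}$. I treat it as a random variable and omit the argument. The probability of action $a$ in a given state is
\[
q_{a}=\sum_{i}\lambda_{i}\sigma_{i}(a).
\]
Let $\act$ be the realized action and $y=y_{\act}$ the realized payoff. When strategies are fully mixed, type $i$ finds in his data the averages
\begin{equation}
\mu_{i}(a)=E[y\mid\act=a,x_{D_{i}}]=\frac{E[q_{a}y_{a}\mid x_{D_{i}}]}{E[q_{a}\mid x_{D_{i}}]}. \label{mu}
\end{equation}
He values action $a$ at $v_{i}(a)=E[\mu_{i}(a)\mid x_{C_{i}}]$. That is, he conditions on $x_{C_{i}}$ and adjusts for the remaining variables in $D_{i}$. A \textit{best reply} is an action that maximizes $v_{i}$. If $q_{a}$ is constant on a $D_{i}$-cell, then $\mu_{i}(a)=E[y_{a}\mid x_{D_{i}}]$ on that cell, and I say that the estimate is \textit{exact} there.

\begin{definition}
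A fully mixed strategy profile is an $\varepsilon$-equilibrium if, for every type $i$ and at every $C_{i}$-cell, each action that is not a best reply has probability at most $\varepsilon$. A profile is an equilibrium if it is the limit of $\varepsilon$-equilibria along some sequence $\varepsilon\to0$.
\end{definition}

Equilibria exist, by the usual application of Kakutani's theorem to profiles that put probability at least $\varepsilon$ on each action.

\begin{definition}
Welfare is $W=E[y]$. Welfare under correct beliefs is
\[
W^{\ast}=\sum_{i}\lambda_{i}\,E\Big[\max_{a}E[y_{a}\mid x_{C_{i}}]\Big].
\]
The welfare loss is $L=W^{\ast}-W$.
\end{definition}

The benchmark leaves each type with his own information, so $L$ isolates the cost of faulty inference. Note that $W^{\ast}\geq E[y_{a}]$ for every $a$. If payoffs are nonnegative, then also $W^{\ast}\leq\sum_{a}E[y_{a}]$.

All the equilibria that I construct are pure. I perturb them by giving each unplayed action probability $\varepsilon$. As $\varepsilon\to0$, the estimate of an action that someone plays in a cell converges to (\ref{mu}) evaluated at the pure profile. The estimate of an action that nobody plays there is exact. It therefore suffices to check that these limiting estimates make each prescribed action the unique best reply.\bigskip

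\noindent\textit{Comment: Scope}. Spiegler's model with homogeneous preferences is the case $A=\{0,1\}$ and $y_{a}=z-ca$, where $z$ is a binary outcome that the action does not affect. His extension to consequential actions also has a constant expected difference between $y_{1}$ and $y_{0}$. Here the difference may depend on the state in any way. Differences in tastes are covered as long as they are part of the recorded payoff. His model with a private taste that is missing from the data is not a special case.

\section{Analysis: Nested Controls}

In this section $A=\{0,1\}$ and the type space is \textit{nested}: all types are simple, and $C_{1}\subset C_{2}\subset\dots\subset C_{n}$. Higher types know more. Write $E_{i}$ for $E[\,\cdot\mid x_{C_{i}}]$, and note that $v_{i}=\mu_{i}$. Define
\[
M_{i}=E[y\mid\act,x_{C_{i}}].
\]
The conditioning information grows with $i$, so $M_{1},\dots,M_{n}$ is a martingale with mean $W$.

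\begin{proposition}\label{prophet}
With two actions and a nested type space, every equilibrium satisfies
\[
W^{\ast}\leq E\big[\max_{i}M_{i}\big].
\]
\end{proposition}

\begin{proof}
Fix an $\varepsilon$-equilibrium. Let $R$ be the difference between the largest and smallest potential payoffs, and let
\[
H_{i}(a)=\max_{j\geq i}\mu_{j}(a).
\]
In Steps 1 and 2, fix a $C_{i}$-cell at which $a$ is a best reply for type $i$. Let $b$ be the other action, and let $h$ be the value of $\mu_{i}(a)$ at this cell.\medskip

\noindent\textbf{Step 1}: \textit{If $E_{i}[y_{b}]>h$, there is a type $j>i$ with $E_{i}[\sigma_{j}(b)(y_{b}-h)]<0$.}

By (\ref{mu}) and the optimality of $a$,
\[
\sum_{j}\lambda_{j}E_{i}[\sigma_{j}(b)(y_{b}-h)]=E_{i}[q_{b}]\,(\mu_{i}(b)-h)\leq0 .
\]
For $j\leq i$, the probability $\sigma_{j}(b)$ is a positive constant on the cell. The corresponding term equals $\lambda_{j}\sigma_{j}(b)(E_{i}[y_{b}]-h)$, which is positive. Hence some term with $j>i$ is negative.\medskip

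\noindent\textbf{Step 2}: $E_{i}[y_{b}]\leq E_{i}[H_{i}(a)]+(n-i)\varepsilon R$.

The proof is by downward induction on $i$. Since $H_{i}(a)\geq h$ on the cell, the claim is immediate if $E_{i}[y_{b}]\leq h$. By Step 1, this is always the case when $i=n$. Otherwise, take $j>i$ from Step 1. Since $\sigma_{j}(a)+\sigma_{j}(b)=1$,
\begin{equation}
E_{i}[y_{b}]-h\leq E_{i}[\sigma_{j}(a)(y_{b}-h)]=E_{i}\big[\sigma_{j}(a)(E_{j}[y_{b}]-h)\big]. \label{split}
\end{equation}
I claim that at every $C_{j}$-cell inside the given cell,
\begin{equation}
\sigma_{j}(a)(E_{j}[y_{b}]-h)\leq E_{j}[H_{i}(a)]-h+(n-i)\varepsilon R. \label{inner}
\end{equation}
The right-hand side is at least $\varepsilon R\geq0$. If $a$ is not a best reply for type $j$, then $\sigma_{j}(a)\leq\varepsilon$ and the left-hand side is at most $\varepsilon R$. If $a$ is a best reply for type $j$, the inductive hypothesis and $H_{j}(a)\leq H_{i}(a)$ show that $E_{j}[y_{b}]-h$ is at most the right-hand side. Multiplying it by $\sigma_{j}(a)\in[0,1]$ preserves this nonnegative upper bound. This proves (\ref{inner}), and substituting it into (\ref{split}) completes the induction.\medskip

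\noindent\textbf{Step 3}: \textit{Aggregation.}

Every strategy is a function of $x_{C_{n}}$, so type $n$'s estimates are exact. Therefore $E_{i}[y_{a}]=E_{i}[\mu_{n}(a)]\leq E_{i}[H_{i}(a)]$. Together with Step 2 and $H_{i}\leq H_{1}$, this gives
\[
\max_{a'}E_{i}[y_{a'}]\leq E_{i}[H_{1}(a)]+(n-1)\varepsilon R
\]
wherever $a$ is a best reply for type $i$. Wherever it is not, $\sigma_{i}(a)\leq\varepsilon$, and the left-hand side exceeds $E_{i}[H_{1}(a)]$ by at most $R$. Averaging over type $i$'s action,
\[
\max_{a'}E_{i}[y_{a'}]\leq E_{i}\Big[\sum_{a}\sigma_{i}(a)H_{1}(a)\Big]+n\varepsilon R .
\]
Take expectations, multiply by $\lambda_{i}$ and sum over $i$:
\[
W^{\ast}\leq E\Big[\sum_{a}q_{a}\max_{j}\mu_{j}(a)\Big]+n\varepsilon R .
\]
Now pass to the limit along the $\varepsilon$-equilibria that define the equilibrium. In a state where the limit of $q_{a}$ is positive, each $\mu_{j}(a)$ converges to the corresponding conditional mean under the equilibrium. In the other states, the term for $a$ vanishes because estimates are bounded. The right-hand side therefore converges to $E[\max_{j}M_{j}]$.
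\end{proof}

The proof follows the evidence that a DM fails to see. Suppose he rejects action $b$, although it is worth more than he believes $a$ to be worth. The good outcomes of $b$ must then be underrepresented in his data, and this can only be because some better informed type plays $a$ in the states where they occur. That type either has a high estimate of $a$ in those states, or is himself misled by a still higher type. The chain ends at type $n$, who is never misled. So the value of the rejected action is bounded by the expected highest estimate of the \emph{chosen} action.

To make this bound explicit, I use known martingale inequalities. The \textit{cumulative residual entropy} of a random variable $y$ (Rao et al. (2004)) is
\[
\CRE(y)=-\int_{-\infty}^{\infty}S(z)\ln S(z)\,dz,\qquad S(z)=\Pr(y>z),
\]
with $0\ln0=0$. It is a measure of dispersion, in the same units as $y$. Let $Q$ be the quantile function of $y$, and let
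\[
B(u)=\frac{1}{1-u}\int_{u}^{1}Q(s)\,ds,\qquad u\in[0,1).
\]

\begin{lemma}\label{classical}
Let $y$ be a random variable on a finite probability space, with mean $w$. Let $M_{1},\dots,M_{n}$ be its conditional expectations given increasingly fine partitions.

(i) $E[\max_{i}M_{i}]-w\leq\int_{0}^{1}B(u)\,du-w=\CRE(y)\leq\sd(y)$.

(ii) If $y\in[0,1]$ and $n\geq2$, then
\[
E[\max_{i}M_{i}]-w\leq(n-1)\,w\,(1-w^{1/(n-1)})\leq w\ln(1/w).
\]
\end{lemma}

\begin{proof}
Part (ii) is the martingale inequality of Hill and Kertz (1983); see also Dubins and Pitman (1980). For (i), Blackwell and Dubins (1963) and Dubins and Gilat (1978) show that the maximum of a martingale with terminal value $y$ is stochastically dominated by $B(U)$, where $U$ is uniform on $(0,1)$. This gives the first inequality. By Fubini's theorem, $E[B(U)]=E[Q(U)V]$, where $V=-\ln(1-U)$. Let $\underline{y}$ be the smallest value of $y$. The equality in (i) follows from
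\[
Q(U)=\underline{y}+\int_{\underline{y}}^{\infty}\one[U>1-S(z)]\,dz
\quad\text{and}\quad
E\big[V\,\one[U>1-S]\big]=S-S\ln S .
\]
Finally, $V$ has mean and variance $1$, so $\CRE(y)=\operatorname{Cov}(Q(U),V)\leq\sd(y)$. The resulting standard deviation bound is due to Dubins and Schwarz (1988).
\end{proof}

\begin{proposition}\label{bounds}
With two actions and a nested type space, the following hold in every equilibrium.

(i) With no restriction on potential payoffs,
\[
L\leq\sum_{a}\Pr(\act=a)\,\CRE(y\mid\act=a)\leq\sd(y),
\]
where $\CRE(y\mid\act=a)$ is computed from the conditional distribution of $y$.

(ii) If realized payoffs lie in $[0,1]$ and $n\geq2$, then
\[
L\leq(n-1)\,W\,(1-W^{1/(n-1)})\leq\Big(1-\frac1n\Big)^{n}<\frac1e .
\]
If $n=1$, then $L=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prophet}, $L\leq E[\max_{i}M_{i}]-W$, which is zero if $n=1$. For (i), apply Lemma \ref{classical}(i) conditionally on each action that has positive probability, and use $\sum_{a}\Pr(\act=a)\sd(y\mid\act=a)\leq\sd(y)$. For (ii), apply Lemma \ref{classical}(ii). The resulting bound is concave in $W$ and is maximized at $W=(1-1/n)^{n-1}$, where it equals $(1-1/n)^{n}$.
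\end{proof}

The next example extends Example 1.1 to $n$ grades of severity. It will show that these bounds cannot be improved.\bigskip

\noindent\textit{Example 3.1}

\noindent Fix a nested type space with $n\geq2$. Let $s$ be a random variable with support $\{1,\dots,n\}$, where higher values represent milder cases. For each $i\geq2$, set one variable in $C_{i}\setminus C_{i-1}$ equal to $\one[s\geq i]$. All other exogenous variables are constant. Type $i$'s cells are thus $\{s=1\},\dots,\{s=i-1\}$ and $\{s\geq i\}$.

Let $y_{0}$ be any payoff for which $b_{i}=E[y_{0}\mid s\geq i]$ is strictly increasing in $i$. This implies $E[y_{0}\mid s=j]<b_{j}$ for all $j<n$. Let
\[
E[y_{1}\mid s]=b_{s}-\delta ,
\]
where $\delta>0$ is so small that $E[y_{0}\mid s=j]<b_{j}-\delta$ for all $j<n$. Let $\lambda_{i}$ be proportional to $\theta^{i}$, with $\theta>0$ small. Suppose that type $i$ plays $1$ if $s<i$ and plays $0$ if $s\geq i$.

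All behavior depends only on $s$. Hence estimates are exact at a cell $\{s=j\}$ with $j<i$, and action $1$ is the unique best reply there. Likewise, action $0$ is type $n$'s unique best reply at $\{s=n\}$. It remains to consider the cell $\{s\geq i\}$ for $i<n$. Type $1$ always plays $0$, so $\mu_{i}(0)\to b_{i}$ as $\theta\to0$. The lowest type who plays $1$ in this cell is $i+1$, and he does so exactly when $s=i$. Higher types are negligible relative to him, so $\mu_{i}(1)\to b_{i}-\delta$.

The profile is therefore an equilibrium for small $\theta$. As $\theta\to0$, the distribution of $(\act,y)$ converges to that of $(0,y_{0})$. Since $W^{\ast}\geq E[y_{1}]$,
\begin{equation}
\liminf_{\theta\to0}L\geq E[b_{s}]-E[y_{0}]-\delta .\qquad\square \label{ladder}
\end{equation}

\begin{proposition}\label{tight}
(i) Let $\nu$ be a finitely supported distribution of $(\act,y)$, and let $\eta>0$. There exist a nested type space, an environment and an equilibrium in which the distribution of $(\act,y)$ is within $\eta$ of $\nu$ in total variation, and
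\[
L\geq\sum_{a}\nu(\act=a)\,\CRE_{\nu}(y\mid\act=a)-\eta .
\]

(ii) Fix any nested type space with $n\geq2$, and any $w\in(0,1)$. There are environments with payoffs in $\{0,1\}$, and equilibria, in which $(W,L)$ is arbitrarily close to $\big(w,(n-1)w(1-w^{1/(n-1)})\big)$. In particular, the bound $(1-1/n)^{n}$ is tight.
\end{proposition}

\begin{proof}
(i) Suppose first that $\nu(\act=0)=1$. If $y$ is constant under $\nu$, let $y_{0}$ be that constant and $y_{1}=y_{0}-1$, and let everyone play $0$. Otherwise, define $Q$ and $B$ from $\nu$, and let $y_{0}=Q(U)$ with $U$ uniform. Let $1-\bar{u}$ be the probability of the largest value of $y$. The function $B$ is continuous, strictly increasing on $[0,\bar{u}]$ and constant afterwards. Take equally spaced points $0=u_{0}<\dots<u_{n-1}=\bar{u}$, put $u_{n}=1$, and let $s=i$ when $U\in(u_{i-1},u_{i}]$. Only the finitely many values of $(s,y_{0})$ are needed as states. In Example 3.1 we then have $b_{i}=B(u_{i-1})$, and we set $y_{1}=b_{s}-\delta$. As $n\to\infty$,
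\[
E[b_{s}]\to\int_{0}^{1}B(u)\,du=E[y_{0}]+\CRE(y_{0}).
\]
The claim follows from (\ref{ladder}), by choosing first $n$, then $\delta$, then $\theta$.

For general $\nu$, add a variable $g\in\{0,1\}$ that every type observes, with $\Pr(g=a)=\nu(\act=a)$. Given $g=0$, use the above construction for $\nu(\cdot\mid\act=0)$. Given $g=1$, use it for $\nu(\cdot\mid\act=1)$ with the actions interchanged. Use the same $n$ and $\theta$ in both groups. No estimate mixes the two groups, so the profile is an equilibrium, and the loss is the average of the groups' losses.

(ii) In Example 3.1, let $\rho=w^{1/(n-1)}$, $\Pr(s\geq i)=\rho^{i-1}$ and $y_{0}=\one[s=n]$. Then $E[y_{0}]=w$ and $b_{i}=\rho^{n-i}$. For $\delta<w$, we can take $y_{1}$ to be binary. Moreover,
\[
E[b_{s}]-E[y_{0}]=\sum_{i=1}^{n-1}\rho^{i-1}(1-\rho)\rho^{n-i}=(n-1)\,w\,(1-\rho).
\]
The claim follows from (\ref{ladder}) and Proposition \ref{bounds}(ii).
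\end{proof}

In these constructions expertise is rare, and each level of expertise is much rarer than the one below it. Every type learns about surgery from the most severe cases that he cannot recognize himself. Each additional level raises the worst-case loss, from $1/4$ to $8/27$ to $81/256$ and so on, but the sequence converges to $1/e$.

\section{Analysis: General Type Spaces}

I now allow any finite action set and any types, simple or not. The relevant property of the type space is the following.

\begin{definition}
The type space is ordered if the types can be numbered so that $D_{i}\supseteq C_{j}$ whenever $i\geq j$.
\end{definition}

Draw an arrow $j\to i$ when $C_{j}\not\subseteq D_{i}$, that is, when $j$ can act on a variable that $i$ does not control for. The type space is ordered if and only if these arrows form no cycle.\footnote{In terms of Spiegler's relation $P$, where $iPj$ means $D_{i}\supseteq C_{j}$, this says that $P$ is complete and its strict part is acyclic. The 2023 version requires the strict part to be transitive, but the proof of its Proposition 1 uses only acyclicity. The difference matters for the converse, its Proposition 2. The type space $C_{i}=\{i\}$, $D_{1}=\{1,2,3\}$, $D_{2}=\{2,3\}$, $D_{3}=\{1,3\}$ violates transitivity, yet it is ordered, and so it has zero loss in that setting.} A space of simple types is ordered if and only if it is nested.

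\begin{proposition}\label{ordered}
Suppose that the type space is ordered and potential payoffs lie in $[0,1]$. In every equilibrium, $W^{\ast}\leq(m^{3}n^{2})^{n}\,W$. Consequently, $L\leq1-(m^{3}n^{2})^{-n}$.
\end{proposition}

\begin{proof}
It is enough to consider an $\varepsilon$-equilibrium with $\varepsilon<1/m$. Let $w_{i}=E[\sum_{a}\sigma_{i}(a)y_{a}]$ be type $i$'s welfare. Let $\hat{a}_{i}$ be his most likely action, as a function of $x_{C_{i}}$. It has probability at least $1/m$. Hence it is a best reply, and $E[y_{\hat{a}_{i}}]\leq mw_{i}$.

Form an increasing sequence of types as follows. Start with a type whose share is largest. From each type, move to one whose share is largest among the higher types. The sequence ends at type $n$. Let $i<j$ be consecutive members. I will show that $w_{j}\leq m^{3}n^{2}w_{i}$.

Put $\Lambda=\sum_{l>i}\lambda_{l}$, so that $\Lambda\leq(n-1)\lambda_{j}\leq(n-1)\lambda_{i}$. Put $\alpha_{a}=\sum_{l\leq i}\lambda_{l}\sigma_{l}(a)$. Since the type space is ordered, $\alpha_{a}$ is a function of $x_{D_{i}}$. We have $\alpha_{a}\leq q_{a}\leq\alpha_{a}+\Lambda$ and $\alpha_{\hat{a}_{i}}\geq\lambda_{i}/m$. Thus (\ref{mu}) gives
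\[
\mu_{i}(\hat{a}_{i})\leq\Big(1+\frac{\Lambda}{\alpha_{\hat{a}_{i}}}\Big)E[y_{\hat{a}_{i}}\mid x_{D_{i}}]\leq mn\,E[y_{\hat{a}_{i}}\mid x_{D_{i}}].
\]
Also, $q_{a}\geq(\alpha_{a}+\lambda_{j})\sigma_{j}(a)\geq(\alpha_{a}+\Lambda)\sigma_{j}(a)/n$. Thus for every $a$,
\[
\mu_{i}(a)\geq\frac1n\,E[\sigma_{j}(a)y_{a}\mid x_{D_{i}}].
\]
Combining the two inequalities,
\[
w_{j}\leq n\sum_{a}E[v_{i}(a)]\leq mn\,E[v_{i}(\hat{a}_{i})]\leq m^{2}n^{2}E[y_{\hat{a}_{i}}]\leq m^{3}n^{2}w_{i}.
\]

The first type in the sequence has share at least $1/n$, so his welfare is at most $nW$. Type $n$'s estimates are exact, so $E[y_{a}]\leq E[y_{\hat{a}_{n}}]\leq mw_{n}$ for all $a$. Therefore
\[
W^{\ast}\leq\sum_{a}E[y_{a}]\leq m^{2}w_{n}\leq m^{2}n\,(m^{3}n^{2})^{n-1}W\leq(m^{3}n^{2})^{n}W .
\]
The bound on $L$ follows because $W^{\ast}\leq1$.
\end{proof}

The constant is crude. Its purpose is to separate ordered type spaces from all the others. The construction in the next proof adapts the one in Spiegler's (2023) Proposition 2.

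\begin{proposition}\label{cycle}
Suppose that the type space is not ordered. For every $\delta\in(0,\frac12)$, there exist an environment with potential payoffs in $[0,1]$ and an equilibrium in which all realized payoffs lie in $[0,\delta]$ and $L\geq1-2\delta$.
\end{proposition}

\begin{proof}
Take a shortest cycle, label it $1\to2\to\dots\to g\to1$, and read indices modulo $g$. There are no other arrows among these types. Give each of them the share $1/g$. For each $j$, choose a variable $k_{j}\in C_{j}\setminus D_{j+1}$. The absence of other arrows implies that, among the types on the cycle, $k_{j}\in D_{i}$ for every $i\neq j+1$ and $k_{j}\notin C_{i}$ for every $i\neq j$. In particular, the chosen variables are distinct. Let all other variables be constant.

There are $g$ rare states $1,\dots,g$, each of probability $\eta$, and one common state $\ast$. Let $x_{k_{j}}=0$ in state $j$, and $x_{k_{j}}=1$ in every other state. Label two of the actions $0$ and $1$. Let $(y_{0},y_{1})=(1,\delta)$ in the common state and $(y_{0},y_{1})=(\delta/2,0)$ in the rare states. Any other action always pays zero. Suppose that type $i$ plays $a=x_{k_{i}}$.

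When $x_{k_{i}}=0$, type $i$ knows the state. His estimates are exact, and $0$ is his unique best reply. The cell $\{x_{k_{i}}=1\}$ contains the $D_{i}$-cell $\{\ast,i-1\}$, whose conditional probability tends to one as $\eta\to0$. In this $D_{i}$-cell, action $0$ is played only in state $i-1$, by type $i-1$. In state $\ast$, everybody plays $1$. Hence $v_{i}(0)\to\delta/2$ and $v_{i}(1)\to\delta$, and the profile is an equilibrium for small $\eta$.

Realized payoffs are at most $\delta$, whereas $W^{\ast}\geq E[y_{0}]\geq1-g\eta$. Taking $\eta\leq\delta/g$ completes the proof.
\end{proof}

Propositions \ref{ordered} and \ref{cycle} show that the worst-case loss is below $1$ if and only if the type space is ordered. For two actions, $n$ simple types and payoffs in $[0,1]$, we now have its exact value for every type space:
\[
\sup L=
\begin{cases}
(1-1/n)^{n} & \text{if the sets of controls are nested,}\\
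1 & \text{otherwise.}
\end{cases}
\]
In the last proof, nobody ever receives the payoff $y_{0}$ in the common state. We can raise it as far as we like without changing the equilibrium or the data. Thus, when the type space is not ordered, the same data can be consistent with arbitrarily large losses.

Unlike the bound $1/e$, the bound in Proposition \ref{ordered} tends to $1$ as $n$ grows. This is unavoidable when types adjust for variables they do not observe.\bigskip

\noindent\textit{Example 4.1}

\noindent Let $A=\{0,1\}$. There are $n\geq2$ equally likely ordinary states $1,\dots,n$, and rare states $2',\dots,n'$ of probability $\eta$ each. Put $s=k$ in states $k$ and $k'$. In ordinary states, $y_{0}=\one[s=n]$ and $y_{1}=1-n\delta$, where $0<\delta<1/n$. In rare states, $y_{0}=0$ and $y_{1}=\delta$. Type $i$ conditions on $\one[s\geq k]$ and on the indicator of state $k'$, for $2\leq k\leq i$. If $i<n$, he also adjusts for $\one[s\geq i+1]$. This type space is ordered. Let $\lambda_{i}$ be proportional to $\theta^{i}$.

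Suppose that type $i$ plays $1$ if $s<i$ or the state is $i'$, and plays $0$ otherwise. Whenever he plays $1$, he knows the state and his choice is strictly optimal. The same is true of type $n$ in state $n$. For $i<n$, the remaining $C_{i}$-cell consists of two $D_{i}$-cells: the ordinary state $i$, and $\{s>i\}$. In the latter, the lowest type who plays $1$ is $i+1$, and he does so only in state $(i+1)'$. Letting $\theta\to0$ and then $\eta\to0$,
\[
v_{i}(0)-v_{i}(1)\to\frac{1-(n-i)\delta-(1-n\delta)}{n-i+1}=\frac{i\delta}{n-i+1}>0 .
\]
The profile is therefore an equilibrium for suitable small $\eta$ and $\theta$. In the limit, $W=1/n$ and $E[y_{1}]=1-n\delta$. The worst-case loss for this type space is thus at least $1-1/n$. $\square$

\section{Many Actions}

Return to nested type spaces, and let $m\geq2$ be arbitrary. The proof of Proposition \ref{prophet} used the fact that a type who avoids $b$ must play $a$. With more actions, the merits of $b$ can be hidden by a third action, whose merits are in turn hidden by a fourth. For $m=2$, Proposition \ref{bounds} implies $W^{\ast}\leq W(1+\ln(1/W))$. The next two results show that each further action costs one more logarithmic factor.

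\begin{proposition}\label{many}
Suppose that the type space is nested and potential payoffs lie in $[0,1]$. In every equilibrium,
\[
W^{\ast}\leq(66m^{6})^{m}\,W\Big(1+\ln\frac1W\Big)^{m-1},
\]
where the right-hand side is read as zero at $W=0$.
\end{proposition}

\begin{proof}
By continuity, it is enough to consider an $\varepsilon$-equilibrium with $\varepsilon<1/m$. Assume $W>0$, since otherwise all potential payoffs are zero. As before, type $i$'s most likely action $\hat{a}_{i}$ is a best reply.

Arrange the types along a ``time'' axis. Let $t_{i}=-\ln\sum_{j>i}\lambda_{j}$, so that $0=t_{0}<t_{1}<\dots<t_{n}=\infty$. For $t\in[t_{i-1},t_{i})$, write $\sigma_{t},\mu_{t},E_{t},\hat{a}_{t}$ for the corresponding objects of type $i$, and call a function of $x_{C_{i}}$ \textit{known at $t$}. Then $q_{a}=\int_{0}^{\infty}e^{-s}\sigma_{s}(a)\,ds$. The partial integral $\alpha_{t}(a)=\int_{0}^{t}e^{-s}\sigma_{s}(a)\,ds$ is known at $t$, and
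\begin{equation}
\alpha_{t}(a)\leq q_{a}\leq\alpha_{t}(a)+e^{-t}. \label{sandwich}
\end{equation}

\noindent\textbf{Step 1}: \textit{Established actions.}

Let $\kappa=1/(2m^{2})$. In each state, let $\tau_{a}$ be the unique solution of $\alpha_{t}(a)=\kappa e^{-t}$. It exists because strategies are fully mixed. Call $a$ \textit{established} at $t$ if $t\geq\tau_{a}$. The set of actions established at $t$, and their times $\tau_{a}$, are known at $t$. By (\ref{sandwich}) and (\ref{mu}),
\begin{gather}
\kappa e^{-\tau_{a}}\leq q_{a}\leq2e^{-\tau_{a}}, \label{size}\\
\mu_{t}(a)\leq(1+1/\kappa)E_{t}[y_{a}]\leq3m^{2}E_{t}[y_{a}]\quad\text{if }t\geq\tau_{a}. \label{established}
\end{gather}
Furthermore, $\int_{0}^{\tau_{a}}\sigma_{s}(a)\,ds\leq e^{\tau_{a}}\alpha_{\tau_{a}}(a)=\kappa$. Since $\sigma_{t}(\hat{a}_{t})\geq1/m$, in every state the set of times at which $\hat{a}_{t}$ is not established has length at most $m^{2}\kappa=\frac12$.

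In each state, list the actions as $a_{1},\dots,a_{m}$ in increasing order of $\tau_{a}$, breaking ties by a fixed rule. Define the random variables
\[
Y_{r}=y_{a_{r}},\qquad Z_{r}=\max_{i}E_{i}[Y_{r}].
\]

\noindent\textbf{Step 2}: $E[Y_{r}]\leq6m^{2}W+66m^{5}\sum_{l<r}E[Z_{l}]$ \textit{for every $r$.}

Fix $r$ and an action $a$. Let $I_{t}$ be the indicator of the event that $\hat{a}_{t}$ is established at $t$ and $t<\min\{\tau_{a},\tau_{a_{r}}\}$. It is known at $t$. When $I_{t}=1$, we have $\hat{a}_{t}=a_{l}$ for some $l<r$, and both $l$ and $a_{l}$ are known at $t$. The optimality of $\hat{a}_{t}$ and (\ref{established}) then give
\[
\mu_{t}(a)\leq\mu_{t}(\hat{a}_{t})\leq3m^{2}\sum_{l<r}Z_{l}.
\]
By (\ref{mu}), $E[I_{t}q_{a}y_{a}]=E[I_{t}q_{a}\mu_{t}(a)]$. Multiply by $e^{t}$ and integrate over $t$. Writing $J=\int_{0}^{\infty}e^{t}I_{t}\,dt$, we obtain
\begin{equation}
E[Jq_{a}y_{a}]\leq3m^{2}E\Big[Jq_{a}\sum_{l<r}Z_{l}\Big]\leq6m^{2}\sum_{l<r}E[Z_{l}]. \label{weighted}
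\end{equation}
The last inequality uses $J\leq e^{\tau_{a}}$ and (\ref{size}).

Consider a state in which $a_{r}=a$. If $\tau_{a}<1$, then (\ref{size}) gives $q_{a}\geq\kappa/e\geq1/(6m^{2})$. If $\tau_{a}\geq1$, then by Step 1, $I_{t}=1$ on at least half of the interval $[\tau_{a}-1,\tau_{a})$. In that case $J\geq\frac12e^{\tau_{a}-1}$, and so $Jq_{a}\geq\kappa/(2e)\geq1/(11m^{2})$. Therefore, in every state,
\[
\one[a_{r}=a]\,y_{a}\leq6m^{2}q_{a}y_{a}+11m^{2}Jq_{a}y_{a}.
\]
Take expectations, apply (\ref{weighted}) and sum over $a$. Since $\sum_{a}E[q_{a}y_{a}]=W$, the claim follows.\medskip

\noindent\textbf{Step 3}: \textit{Iteration.}

Let $\ell=1+\ln(1/W)$ and $\beta_{r}=\max\{W,E[Y_{1}],\dots,E[Y_{r}]\}$. The function $w(1+\ln(1/w))$ is increasing on $[0,1]$. Hence Lemma \ref{classical}(ii) gives, for $l<r$,
\[
E[Z_{l}]\leq\beta_{r-1}\big(1+\ln(1/\beta_{r-1})\big)\leq\ell\beta_{r-1}.
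\]
(If $n=1$, this is immediate.) By Step 2, $\beta_{1}\leq6m^{2}W$ and $\beta_{r}\leq66m^{6}\ell\beta_{r-1}$ for $r\geq2$. Thus
\[
W^{\ast}\leq\sum_{a}E[y_{a}]=\sum_{r}E[Y_{r}]\leq m\beta_{m}\leq6m^{3}(66m^{6}\ell)^{m-1}W,
\]
which implies the stated bound.
\end{proof}

The bound tends to zero with $W$, and in addition $L\leq1-W$. So for every finite action set, nesting keeps the loss below a constant that is smaller than $1$ and independent of the number of types. The exponent $m-1$ cannot be reduced.

\begin{proposition}\label{manytight}
For every $m\geq2$, $w\in(0,1)$ and $\eta>0$, there exist a nested type space, an environment with potential payoffs in $[0,1]$ and an equilibrium such that $|W-w|\leq\eta$ and
\[
W^{\ast}\geq w\sum_{r=0}^{m-1}\frac{(\ln(1/w))^{r}}{r!}-\eta .
\]
\end{proposition}

\begin{proof}
Let $A=\{1,\dots,m\}$. Fix a positive integer $d$ and $\delta\in(0,1/m)$. A coin with probability $\rho=w^{1/d}$ of heads is tossed until it has shown either $d$ heads or $m-1$ tails. The state is the resulting sequence. If it contains $h$ heads and $f$ tails, let
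\[
y_{a}=(1-a\delta)\,\rho^{d-h}\,\one[a>f].
\]
There are $n=d+m-1$ simple types, with $\lambda_{i}$ proportional to $\theta^{i}$. Type $i$ observes the first $i-1$ tosses, or the whole sequence if it is shorter. Suppose that he plays one plus the number of tails he has seen.

Conditional on any history with $h'$ heads and $a-1$ tails,
\begin{equation}
E[y_{a}\mid\text{history}]=(1-a\delta)\rho^{d-h'}. \label{coin}
\end{equation}
This is immediate if the tossing has stopped. If it has not, then $y_{a}=1-a\delta$ when the next $d-h'$ tosses are heads, and $y_{a}=0$ otherwise.

Consider type $i$ after such a history. If the tossing has stopped, his estimates are exact and $a$ is his unique best reply. Suppose it has not. Every action $b<a$ pays zero throughout his cell. The lowest type who plays $a$ in the cell is at most $i$, and plays it throughout the cell. For $b>a$, the lowest type who plays $b$ in the cell is $i+b-a=h'+b\leq n$, and he does so exactly when the next $b-a$ tosses are tails. By (\ref{coin}), as $\theta\to0$,
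\[
\mu_{i}(b)\to(1-b\delta)\rho^{d-h'}\qquad\text{for every }b\geq a .
\]
The unique best reply is again $a$. Hence the profile is an equilibrium for small $\theta$.

Type $1$ always plays $1$, so $W\to(1-\delta)w$. Also, $W^{\ast}\geq E[y_{m}]=(1-m\delta)E[\rho^{d-h}]$. The last expectation is the probability that an endless sequence of tosses shows $d$ heads before $m$ tails, namely
\[
w\sum_{r=0}^{m-1}\binom{d-1+r}{r}(1-\rho)^{r}.
\]
As $d\to\infty$, we have $d(1-\rho)\to\ln(1/w)$, and this expression converges to the one in the statement. Choose first $d$, then $\delta$, then $\theta$.
\end{proof}

For $w=e^{-m/2}$, the leading term in the lower bound on $W^{\ast}$ is the probability that a Poisson variable with mean $m/2$ is less than $m$. The worst-case loss therefore tends to $1$ exponentially fast in $m$. The protection that nesting provides survives any number of types, but it weakens quickly as the menu of actions grows.

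\section{Relation to Other Work}

The closest work is Spiegler (2023, 2025). The question, the equilibrium concept and the distinction between nested and non-nested controls are his. As he explains, the concept can be expressed in the frameworks of Jehiel (2005), Spiegler (2016) and Esponda and Pouzo (2016). Ambuehl et al. (2026) survey the wider literature on causal misperceptions. With homogeneous preferences and a constant effect, Spiegler shows that equilibrium removes confounding. With heterogeneous effects, confounding persists, and Proposition \ref{prophet} shows that it can be costly only if it leaves dispersion in observed payoffs.

Equilibrium models of agents who neglect selection include Esponda (2008), on adverse selection, and Jehiel (2018), on investors who learn from implemented projects only. The idea that sophisticated agents can worsen the sample from which naive agents learn appears in the latter paper. These papers study the direction of the bias under monotonicity assumptions. The present results bound its cost over all distributions.

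In econometrics, Manski (1990) bounds treatment effects under arbitrary selection, using a known range for counterfactual outcomes. Manski (2021) computes the maximum regret of choosing the treatment with the higher observed mean, taking the data as given. Proposition \ref{bounds}(i) replaces the assumption of a known range with a behavioral one: the data comes from an equilibrium with nested controls.

The inequalities in Lemma \ref{classical} are classical. So is the martingale in Example 3.1, which rises until it drops once and is the extremal process in Dubins and Gilat (1978) and Hill and Kertz (1983). The contribution of Section 3 is to bound counterfactual welfare by the maximum of an observable martingale, and to show that equilibrium behavior can approach the extremal cases.

\section{Conclusion}

When people sort on their own gains from an action, even correct choices confound the data that others use. This paper showed that equilibrium still limits the resulting loss, provided that sets of controls are nested. For binary decisions, the worst case is exactly $(1-1/n)^{n}$ of the payoff range, and the dispersion of observed payoffs gives a bound that needs no assumption about counterfactuals. Both guarantees fail once two simple types have non-nested controls.

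Several questions remain open. I have not found the exact worst-case loss for three or more actions, or for ordered types who adjust for unobserved variables. The analysis does not cover private tastes that are missing from recorded payoffs. Finally, the results concern steady states, and I do not know whether they extend to the average loss along learning paths that fail to converge.

\end{document}
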